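# Groups Quasi-isometric to $X\times\mathbf R$ and $X\times N$

Claude

*Autonomous unpublished manuscript*

## Introduction

When a finitely generated group has the large-scale shape of a product $X\times\mathbf R$, one expects the line to come from a normal subgroup. Rieffel [21] proved this for $X=\mathbf H^2$, and Kapovich and Leeb [10] gave another proof. This paper proves it for a large class of spaces $X$, including all cocompact CAT(0) spaces that do not coarsely split off a line. It also allows any nilpotent Lie group in place of $\mathbf R$.

A subgroup $M\le\Gamma$ is *commensurated* if it is commensurable with each of its conjugates. We then give $\Gamma/M$ the metric coming from the generating set $S\cup M$, where $S$ is a finite generating set of $\Gamma$.

**Theorem A.** *Let $X$ be a geodesic space quasi-isometric to a finite product of spaces of the following kinds:*

*(a) geodesic spaces with cobounded isometry group which contain a bi-infinite Morse quasi-geodesic and are not quasi-isometric to $\mathbf R$;*

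*(b) proper CAT(0) spaces with cocompact isometry group which are not quasi-isometric to any product $Y\times\mathbf R$;*

*(c) lattices in connected semisimple Lie groups with finite center and no compact factors.*

*Let $N$ be a simply connected nilpotent Lie group and $\Gamma$ a finitely generated group quasi-isometric to $X\times N$. Then $\Gamma$ has a commensurated, finitely generated nilpotent subgroup $M$ such that $M$ is quasi-isometric to $N$ and $\Gamma/M$ is quasi-isometric to $X$. If $N=\mathbf R$, there is an exact sequence*
$$1\to\mathbf Z\to\Gamma\to Q\to1$$
*with $Q$ quasi-isometric to $X$.*

Class (a) contains all finitely generated acylindrically hyperbolic groups [23]. For cocompact CAT(0) spaces we get a statement with no further hypothesis.

**Theorem B.** *Let $Y$ be a proper CAT(0) space with cocompact isometry group. Let $X\times\mathbf R^k$ be a coarsely dense closed convex subset of $Y$ with $k$ as large as possible. Then every finitely generated group $\Gamma$ quasi-isometric to $Y$ has a commensurated subgroup $\mathbf Z^k$ with $\Gamma/\mathbf Z^k$ quasi-isometric to $X$. If $k=1$, the subgroup can be chosen normal.*

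When $Y$ is geodesically complete, $\mathbf R^k$ is its Euclidean de Rham factor. The algebraic half of the argument works over every base.

**Theorem C.** *Let $X$ be any geodesic space and $\Gamma$ a finitely generated group. The following are equivalent.*

1. *There is a quasi-isometry $\Gamma\to X\times\mathbf R$ for which $\Gamma$ preserves fibers, in the sense of Definition 1.1.*
2. *$\Gamma$ has an infinite cyclic normal subgroup $A$ such that $\Gamma/A$ is quasi-isometric to $X$ and $\Gamma\to\Gamma/A$ has a Lipschitz section.*

Kleiner and Leeb [12] extended Rieffel's theorem to $X\times N$ with $X$ a symmetric space of noncompact type, and in that case they obtain a normal subgroup. Margolis [17] proved Theorem A for $N=\mathbf R^k$ and $X$ a locally finite, vertex-transitive, non-elementary hyperbolic graph. These are the closest earlier results known to us. Both first replace the quasi-action on $X$ by an isometric action on a symmetric space or a locally finite graph. We work inside $\Gamma$ instead, and need no description of the quasi-isometries of $X$.

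Kapovich, Kleiner and Leeb [9] showed that quasi-isometries preserve a Euclidean factor when the other factors have asymptotic cones of tree or building type. Caprace and Monod [3] found the commensurated $\mathbf Z^k$ for groups acting properly and cocompactly by isometries on $Y$. The groups of Leary and Minasyan [14] show that "commensurated" cannot be improved to "normal" for $N=\mathbf R^2$, even when $X$ is a tree.

One would like to drop the hypothesis on $X$ from Theorem A, but the resulting statement is false. Section 7 gives a counterexample and states the weaker question that we leave open.

Section 1 defines spaces with enough Morse flats, and Section 2 shows that the spaces in Theorem A are of this kind. Section 3 proves that quasi-isometries of $X\times N$ preserve fibers. Section 4 uses the theorem of Breuillard, Green and Tao [2] to place a fiber near a commensurated nilpotent subgroup $M$. Section 5 proves Theorem C. Section 6 shows that $M$ is no larger than the fiber.

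The main difficulty is in Section 6. A fiber could sit in $M$ as an irrational strip sits in $\mathbf Z^m$. We show that the directions transverse to the strip would then act on $X$ as the normal plane of Sol acts on Sol. An alternating sum of translates of a Morse flat, modeled on the familiar rectangles in Sol, rules this out.

## 1. Background and definitions

A $K$-quasi-isometric embedding has multiplicative and additive constants $K$. It is a $K$-quasi-isometry if its image is $K$-dense. Throughout, $\Gamma$ has a finite symmetric generating set $S$ and word length $|\cdot|$. The group $N$, which may be trivial, has a left-invariant Riemannian metric. The sets $\{x\}\times N$ are called *fibers*, and $\mathrm{pr}$ is the projection of $X\times N$ to $X$. Homology has rational coefficients.

We use the following standard facts.

- A coarse equivalence between spaces quasi-isometric to geodesic spaces is a quasi-isometry.
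- Large balls of radius $t$ in $N$ have volume comparable to $t^d$ for some $d$. If $v$ has components $v_a$ in the layers of the lower central series, then the length of $\exp v$, when large, is comparable to $\max_a\|v_a\|^{1/a}$ [7].
- Every asymptotic cone of $N$ is a simply connected nilpotent Lie group with a proper left-invariant metric [18].

For Malcev completions see [20, Chapter II].

**Definition 1.1.** Let $\psi:\Gamma\to X\times N$ be a quasi-isometry and put $p=\mathrm{pr}\circ\psi$. We say that $\Gamma$ *preserves fibers* if for every $R$ there is $R'$ such that
$$d(p(x),p(y))\le R\ \Longrightarrow\ d(p(\gamma x),p(\gamma y))\le R'\qquad(\gamma,x,y\in\Gamma).$$

Given a family $\mathcal F$ of subsets of $X$, call $y,z\in X$ *$K$-twins* if for every $F\in\mathcal F$
$$d(y,F)\le K\,d(z,F)+K\quad\text{and}\quad d(z,F)\le K\,d(y,F)+K.$$

**Definition 1.2.** A metric space $X$ has *enough Morse flats* if, for some $r\ge0$, there is a family $\mathcal F$ of images of uniform quasi-isometric embeddings $\mathbf R^r\to X$ with these properties.

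**(F1)** Every point of $X$ is within a uniform distance of some member of $\mathcal F$.

**(F2)** Let $X_\omega$ be an asymptotic cone and $F_\omega\subset X_\omega$ a nonempty limit of members of $\mathcal F$. Then there is a Lipschitz retraction $\pi:X_\omega\to F_\omega$ with the following property. For each $x\in F_\omega$, the pullback to $H^r(X_\omega,X_\omega-\pi^{-1}(x))$ of the orientation class of $(F_\omega,F_\omega-x)$ is the restriction of a class $u_x\in H^r(X_\omega,X_\omega-x)$.

**(F3)** For each $K$, the distance between $K$-twins is bounded.

Condition (F2) is a variant of the full support property of Huang, Kleiner and Stadler [8]. We use it as follows. If the boundary of an $r$-chain $c$ misses $\pi^{-1}(x)$, then $u_x(c)$ is the degree of $\pi(c)$ at $x$. If $c$ misses $x$, then $u_x(c)=0$. Bounded spaces satisfy the definition with $r=0$.

**Observation 1.3.** *Having enough Morse flats is preserved by quasi-isometries and by finite products.*

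*Proof.* Quasi-isometries induce bi-Lipschitz homeomorphisms of cones, which gives the first assertion. For $X_1\times X_2$, use products of flats, products of retractions, and cross products of the classes $u_x$. To check (F3), test a pair of twins against $F_1\times F_2$, where $F_2$ passes near the second coordinate of one twin and then of the other. This shows that the first coordinates are twins in $X_1$, with a controlled constant. The same holds for the second coordinates. ∎

**Theorem 1.4** (Breuillard–Green–Tao [2, Theorem 1.6]). *Let $A$ be a finite symmetric subset of a group, containing $1$, such that $A^2$ is covered by $K$ left translates of $A$. Then $A$ is covered by $O_K(1)$ left cosets of a finitely generated virtually nilpotent subgroup.*

## 2. Spaces with enough Morse flats

**Proposition 2.1.** *Spaces of type (a) have enough Morse flats.*

*Proof.* Let $H$ be the isometry group, $\ell$ the Morse quasi-geodesic, and $\mathcal F=H\ell$. Condition (F1) is clear.

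By [1, Theorem 1.4], coarse nearest-point projection to $\ell$ sends each ball $B(y,d(y,\ell))$ to a set whose diameter is bounded by a sublinear function of $d(y,\ell)$. In a cone we therefore get a nearest-point retraction $\pi$ onto the line $F_\omega$ which is constant on each open ball $B(y,d(y,F_\omega))$. Such a map is $4$-Lipschitz. Order $F_\omega$. The function on $X_\omega-x$ equal to $1$ where $\pi>x$ and to $0$ elsewhere is locally constant. Its coboundary is the class $u_x$ required in (F2).

For (F3) we use a standard consequence of the Morse property (compare [4]). If two uniformly Morse lines, or two such rays with nearby origins, are at finite Hausdorff distance, then they are uniformly close.

Suppose that $y_i,z_i$ are $K$-twins with $d(y_i,z_i)\to\infty$. Translate so that $y_i$ is near $\ell(0)$. Then $z_i$ is near some $\ell(t_i)$. After passing to a subsequence and perhaps reversing $\ell$, we have $t_i\to+\infty$. For each $F\in\mathcal F$ the distances $d(z_i,F)$ are bounded, so the ray $\ell[0,\infty)$ lies in a bounded neighborhood of $F$. Thus $\ell(+\infty)$ is an end of every member of $\mathcal F$.

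If $\ell(-\infty)$ were also such a common end, all members of $\mathcal F$ would be uniformly close to $\ell$, and $X$ would be quasi-isometric to $\mathbf R$. So $\ell(+\infty)$ is the only common end, and $H$ fixes it.

Now repeat the argument with the twins exchanged. It gives $h_i\in H$ and $t_i'\to+\infty$ with $h_i\ell(0)$ near $\ell(t_i)$ and $h_i\ell(t_i')$ near $\ell(0)$. The rays $h_i\ell[0,\infty)$ and $\ell[t_i,\infty)$ have nearby origins and the same end, so they are uniformly close. But the first passes near $\ell(0)$, whose distance from the second tends to infinity. ∎

Now let $Y$ be a proper CAT(0) space with cocompact isometry group, and let $r$ be the largest dimension of a flat in $Y$. Kleiner [11, Theorems A and C] showed that $r$ is finite and that $H_{r+1}(U,U')=0$ for every pair of open sets $U'\subset U$ in an asymptotic cone of $Y$.

**Lemma 2.2.** *Let $H\le\mathrm{Isom}(Y)$ preserve a subset $X$ and act coboundedly on it. Let $\mathcal F$ be a nonempty $H$-invariant family of $r$-flats contained in $X$. If $\partial\mathcal F=\bigcap_{F\in\mathcal F}\partial F$ contains no pair of antipodal points, then $X$ has enough Morse flats.*

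*Proof.* Condition (F1) is clear. It suffices to check (F2) in $Y_\omega$, since $\pi$ and $u_x$ can be restricted to $X_\omega$. Let $\pi$ be nearest-point projection. The geodesic homotopy to $\pi$ preserves its point preimages, so
$$H_r(Y_\omega,Y_\omega-\pi^{-1}(x))\cong H_r(F_\omega,F_\omega-x).$$
We must therefore show that a disk $D\subset F_\omega$ about $x$ is nonzero in $H_r(Y_\omega,Y_\omega-x)$.

Otherwise $D-c$ is a boundary in $Y_\omega$ for some chain $c$ missing $x$. Since $H_{r+1}(Y_\omega,U)=0$, it is a boundary in every open neighborhood $U$ of its support. But if $U$ is thin enough, applying $\pi$ near $x$ and collapsing everything else defines a map $U\to S^r$ of degree one on $D-c$. This is a contradiction.

Suppose (F3) fails for a sequence of twins $y_i,z_i$. After moving them a bounded distance, we may assume that both lie in some $F_i\in\mathcal F$. Let $\xi_i\in\partial F_i$ be the direction from $y_i$ to $z_i$. Translate the $y_i$ into a compact set, and pass to a subsequence so that the rays $[y_i,\xi_i)$ converge to a ray with endpoint $\xi$.

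For each $F\in\mathcal F$, convexity bounds the distance to $F$ along the segments $[y_i,z_i]$. Hence $\xi\in\partial\mathcal F$. The angle between $\xi_i$ and $\xi$ in $F_i$ tends to zero. Exchanging the twins shows, along a further subsequence, that the antipodes of the $\xi_i$ in $\partial F_i$ also approach $\partial\mathcal F$. So $\partial\mathcal F$ has angular diameter $\pi$. It is a closed subset of a round sphere, and therefore contains an antipodal pair. ∎

**Proposition 2.3.** *If $X\times\mathbf R^k$ is a coarsely dense closed convex subset of $Y$ with $k$ maximal, then $X$ has enough Morse flats. In particular, so does every space of type (b).*

*Proof.* Let $\mathcal F$ consist of all $r$-flats. The set $\partial\mathcal F$ is convex in the sphere $\partial F$ for each $F\in\mathcal F$. So those of its points whose antipodes also belong to it form a subsphere $\Sigma$, of dimension $k_0-1$ say.

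The union of the $k_0$-flats with boundary $\Sigma$ is a closed convex set $X_0\times\mathbf R^{k_0}$. It is invariant under $\mathrm{Isom}(Y)$, hence coarsely dense, and it contains every $r$-flat. The factor $X_0$ is proper, CAT(0) and cocompact. By the choice of $\Sigma$, its top-dimensional flats have no common antipodal pair at infinity. So Lemma 2.2 applies to $X_0$.

Every $r$-flat is at bounded distance from $X\times\mathbf R^k$, so it is parallel to an $r$-flat inside this set. By maximality of $r$, that flat contains the $\mathbf R^k$ direction. Thus $\partial\mathbf R^k\subset\Sigma$, and maximality of $k$ gives equality. Hence $X$ is a coarsely dense subset of $X_0$. For a space of type (b) we have $k=0$. ∎

**Proposition 2.4.** *Spaces of type (c) have enough Morse flats.*

*Proof.* By Observation 1.3 we may assume that the lattice $Q$ is irreducible. In real rank one it is hyperbolic or relatively hyperbolic, and so of type (a).

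In higher rank, $Q$ is quasi-isometric to its orbit in the symmetric space [15], and some maximal flat $F$ lies in a bounded neighborhood $X$ of the orbit [19]. Put $\mathcal F=QF$. If $\partial\mathcal F$ were nonempty, $Q$ would permute the finitely many open simplices of the apartment $\partial F$ that meet it. A subgroup of finite index would then lie in a proper parabolic subgroup, contrary to Borel density. So Lemma 2.2 applies. ∎

## 3. Quasi-isometries of $X\times N$ preserve fibers

In this section $X$ has enough Morse flats. For $F\in\mathcal F$ write $\hat F=F\times N$. The first lemma is a local version of the Morse lemmas for quasiflats in [13] and [8].

**Lemma 3.1.** *For every $K$ there are $\epsilon,R>0$ with the following property. Let $P$ be the image of a $K$-quasi-isometric embedding $\mathbf R^r\times N\to X\times N$, let $y\in\hat F$, and let $t>0$. If $\hat F\cap B(y,t)$ lies within $\epsilon t$ of $P$, then $d(y,P)\le R$.*

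*Proof.* Take counterexamples $P_i,F_i,y_i,t_i$ with $\epsilon=i^{-2}$ and $R=i$. Put $g_i=d(\cdot,P_i)$. On $\hat F_i\cap B(y_i,t_i)$, choose $z_i$ at which $g_i(z)-d(y_i,z)/i$ is within $1$ of its supremum and at least $g_i(y_i)$. With $D_i=g_i(z_i)$ we have
$$i<D_i\le t_i/i^2,\qquad d(y_i,z_i)\le t_i/i,\qquad g_i(z)\le D_i+1+d(z,z_i)/i$$
for all $z\in\hat F_i\cap B(y_i,t_i)$. Form the cone with base points $z_i$ and scales $D_i$. There $\hat F_\omega$ lies in the closed $1$-neighborhood of $P_\omega$, and the base point $z\in\hat F_\omega$ is not in $P_\omega$.

Both $\hat F_\omega$ and $P_\omega$ are bi-Lipschitz to the uniformly contractible Lie group $\mathbf R^r\times N_\omega$. By extending over the skeleta of a fine triangulation, we get a continuous map $f:\hat F_\omega\to P_\omega$ at bounded distance from the inclusion.

Crossing with $N_\omega$ shows that (F2) holds for $\hat F_\omega$, with a retraction $\pi$ and classes $u$. The map $\pi f$ is at bounded distance from the identity, so it is homotopic to the identity by a homotopy with bounded tracks. For a large topological ball $D\subset\hat F_\omega$ about $z$, it follows that $u_z(f(D))=\pm1$. Hence $z\in P_\omega$, a contradiction. ∎

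Call a self-quasi-isometry $\phi$ *slow* if $d(\phi y,y)=o(d(y,y_0))$ as $y\to\infty$. Coarse inverses and conjugates of slow maps are slow.

**Proposition 3.2.** *For every $K$ there is $C$ such that each slow $K$-quasi-isometry $\phi$ of $X\times N$ satisfies $d(\mathrm{pr}\,\phi y,\mathrm{pr}\,y)\le C$ for all $y$.*

*Proof.* Apply Lemma 3.1 with $P=\phi(\hat F)$ and $t$ large. It shows that $\hat F$ lies within a uniform distance of $\phi(\hat F)$. The same holds for a coarse inverse of $\phi$. So the Hausdorff distance between $\hat F$ and $\phi(\hat F)$ is bounded in terms of $K$. Since $d(y,\hat F)=d(\mathrm{pr}\,y,F)$, the points $\mathrm{pr}\,y$ and $\mathrm{pr}\,\phi y$ are twins with a constant depending only on $K$. Now use (F3). ∎

**Corollary 3.3.** *For any quasi-isometry $\psi:\Gamma\to X\times N$, the group $\Gamma$ preserves fibers.*

*Proof.* Left translation by $g\in N$ is an isometry $\lambda_g$ of $X\times N$. It is slow. Indeed, the component of $\log(h^{-1}gh)$ in the $a$-th layer is $O(|h|^{a-1})$ as $h\to\infty$, so $h^{-1}gh$ has length $o(|h|)$.

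Let $\phi$ be a $K$-quasi-isometry of $X\times N$, and let $y,y'$ lie in one fiber, so that $y'=\lambda_gy$ for some $g$. The conjugate of $\lambda_g$ by $\phi$ is slow, has constants depending only on $K$, and takes $\phi y$ uniformly near $\phi y'$. By Proposition 3.2, $d(\mathrm{pr}\,\phi y,\mathrm{pr}\,\phi y')$ is bounded in terms of $K$. Apply this to the uniform quasi-isometries obtained by conjugating the left translations of $\Gamma$ by $\psi$. ∎

## 4. Constructing a commensurated nilpotent subgroup

In this section and the next, $X$ is an arbitrary geodesic space. We fix a quasi-isometry $\psi:\Gamma\to X\times N$ for which $\Gamma$ preserves fibers. Call a set $A\subset\Gamma$ *vertical* if $p(A)$ is bounded.

**Observation 4.1.** Finite sets are vertical. By Definition 1.1, so are products and inverses of vertical sets. Moreover, $d(p(x),p(y))$ stays bounded exactly when $x^{-1}y$ stays in a vertical set.

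Choose a symmetric vertical set $\Lambda\ni1$ so large that $\psi(\Lambda)$ is at finite Hausdorff distance from a fiber. Then $\Lambda$ is quasi-isometric to $N$. Every vertical set lies in $\Lambda T$ for some finite $T$. Taking inverses, it also lies in $T\Lambda$ for some finite $T$.

The first step below is close to the polynomial growth theorem for approximate groups; see [5].

**Proposition 4.2.** *The set $\Lambda$ is covered by finitely many left cosets of some finitely generated torsion-free nilpotent subgroup. Any such subgroup $M$ of least Hirsch length is commensurated.*

*Proof.* Let $A_n$ be the set of elements of $\Lambda$ of length at most $n$. Since $\Lambda^5$ is vertical, the growth of $N$ gives $|A_n^5|\le K|A_n|$ with $K$ independent of $n$. A maximal disjoint family of translates $xA_n$ with $x\in A_n^4$ shows that $A_n^4$ is covered by $K$ left translates of $A_n^2$. By Theorem 1.4, $A_n$ is covered by $m$ left cosets of a virtually nilpotent group $G_n$, with $m$ independent of $n$.

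Let $G_\infty$ consist of the elements that lie in $G_n$ for almost all $n$, with respect to a nonprincipal ultrafilter. Among any $m+1$ elements of $\Lambda$, two lie in the same left coset of $G_\infty$. So $\Lambda\subset T(\Lambda^2\cap G_\infty)$ with $T$ finite.

Taking inverses shows that $\Lambda^2\cap G_\infty$ is at finite Hausdorff distance from $\Lambda$, and so is coarsely connected. It therefore lies in the subgroup generated by the elements of $G_\infty$ of some bounded length. This subgroup is finitely generated, so it lies in some $G_n$ and is virtually nilpotent. Passing to finite index proves the first assertion.

Now let $M$ have least Hirsch length. Since $\gamma^{-1}\Lambda\gamma$ is vertical, $\Lambda$ is covered by finitely many left cosets of $\gamma M\gamma^{-1}$, and hence by finitely many of $M\cap\gamma M\gamma^{-1}$. By minimality this intersection has the same Hirsch length as $M$. So it has finite index in both groups. ∎

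Fix such an $M$ and put $\Lambda'=\Lambda^2\cap M$. As in the proof, every vertical set lies in $T\Lambda'$ and in $\Lambda'T$ for some finite $T$. Let $\mathbf M$ be the Malcev completion of $M$, with Lie algebra $\mathfrak m$. Conjugation extends to a homomorphism $\rho:\Gamma\to\mathrm{Aut}(\mathbf M)$ preserving the rational structure.

The next lemma is essentially due to Schreiber [22], and the proposition after it is close to a theorem of Machado [16]. We include proofs.

**Lemma 4.3.** *Let $B\subset\mathbf R^n$ be nonempty and symmetric, and suppose that each point of $B+B$ is within $c$ of a point of $B$. Then $B$ is at finite Hausdorff distance from a linear subspace.*

*Proof.* The set $E=\{v:d(2^iv,B)=o(2^i)\}$ is a closed subgroup invariant under halving, so it is a subspace. Given $b_0\in B$, choose $b_{i+1}\in B$ within $c$ of $2b_i$. Then $2^{-i}b_i$ converges to a point of $E$ within $c$ of $b_0$.

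Conversely, fix a large $i$ and choose elements of $B$ approximating $2^i$ times an orthonormal basis of $E$, with error $o(2^i)$. If $v\in E$ is far enough from $b\in B$, then adding or subtracting one of these elements brings $b$ closer to $v$ by more than $c+1$. So $d(v,B)$ is bounded on $E$. ∎

**Proposition 4.4.** *There is a connected normal subgroup $L\le\mathbf M$ such that a subset of $M$ is vertical if and only if its image in $W=\mathbf M/L$ is bounded.*

*Proof.* Let $L$ have the largest dimension among connected normal subgroups contained in $\Lambda'C$ for some compact $C$. A subset of $M$ with bounded image in $W$ lies in $\Lambda'$ times a finite set, so it is vertical.

For the converse, write bars for images in $W$, and let $W_1\subset W_2\subset\cdots$ be the upper central series. We show by induction on $i$ that $\bar A\cap W_iC$ is bounded for all vertical $A\subset M$ and compact $C\subset W$.

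Let $i=1$. Fix a compact symmetric neighborhood $C_0$ of $1$ and put $A_0=\bar\Lambda'^{\,2}\cap W_1C_0$. Cover $\bar A$ by finitely many left translates of $\bar\Lambda'$, and cover $C$ by finitely many left translates of a set $U$ with $U^{-1}U\subset C_0$. If $a,a'\in\bar A\cap W_1C$ belong to the same pieces of both covers, then $a^{-1}a'\in A_0$. Thus
$$\bar A\cap W_1C\subset TA_0\quad\text{for some finite }T.\tag{$*$}$$

Put $B=W_1\cap A_0C_0$. This set is symmetric, and $A_0\subset BC_0$. If $ak$ and $a'k'$ lie in $B$, with $a,a'\in A_0$ and $k,k'\in C_0$, then centrality shows that their product is $a'akk'$. Applying $(*)$ to $a'a$ shows that $B$ satisfies the hypothesis of Lemma 4.3 in the vector group $W_1$.

The resulting subspace of $W_1$ has as its preimage a connected normal subgroup of $\mathbf M$ lying in $\Lambda'$ times a compact set. By maximality of $L$, the subspace is zero. So $B$ and $A_0$ are bounded, and $(*)$ settles the case $i=1$.

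For the inductive step let $A_1=\bar A\cap W_{i+1}C$. For fixed $m\in M$, the commutators $a\bar ma^{-1}\bar m^{-1}$ with $a\in A_1$ lie in the image of a vertical set. They also lie in $W_i$ times a compact set, so they are bounded. Since $\log\bar M$ spans the Lie algebra of $W$, the set $\mathrm{Ad}(A_1)$ is bounded. As $\mathrm{Ad}$ embeds $W/W_1$ as a closed subgroup, $A_1$ lies in $W_1$ times a compact set. The case $i=1$ now applies. ∎

Let $\mathfrak l$ be the Lie algebra of $L$.

**Proposition 4.5.**

1. *$L$ is quasi-isometric to $N$ and is invariant under $\rho(\Gamma)$.*
2. *Every eigenvalue of $\rho(\gamma)$ on $\mathfrak l$ has modulus one.*
3. *No proper rational subspace of $\mathfrak m$ contains $\mathfrak l$.*
4. *$\rho(\gamma)$ has determinant $\pm1$ on each invariant rational subspace of $\mathfrak m$.*

*Proof.* (1) In $\mathbf M$, the sets $\Lambda'$ and $L$ are at finite Hausdorff distance. So $L$, with its own metric, is coarsely equivalent to $\Lambda'\subset\Gamma$, and hence quasi-isometric to $N$. More precisely, there is $K$ such that, whenever $m\in M$ is within $c$ of $l\in L$,
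$$K^{-1}|l|_L-O_c(1)\le|m|\le K|l|_L+O_c(1).$$

The group $M\cap\gamma^{-1}M\gamma$ is cocompact in $\mathbf M$. So each $l\in L$ is within a distance $c_\gamma$ of an element $m$ of this group. These elements $m$ form a vertical set, and so do their conjugates $\gamma m\gamma^{-1}$. Hence $\rho(\gamma)L$ has bounded, and therefore trivial, image in $W$.

(2) Since $|\gamma m\gamma^{-1}|\le|m|+2|\gamma|$, we get
$$|\rho(\gamma)l|_L\le K^2|l|_L+O_\gamma(1).$$
Put $l=\exp(tv)$, project to $L/[L,L]$, and let $t\to\infty$. This bounds the operator norm of $\rho(\gamma)$ on $L/[L,L]$ independently of $\gamma$. The eigenvalues there thus have modulus one, and those on $\mathfrak l$ are products of them.

(3) The smallest rational subspace $\mathfrak q\supset\mathfrak l$ is invariant under $\mathrm{Ad}(M)$, so it is an ideal. The image of $M$ in $\mathbf M/\exp\mathfrak q$ is discrete, and the image of $\Lambda'$ is bounded. So $\Lambda$ is covered by finitely many cosets of $M\cap\exp\mathfrak q$. Minimality of $M$ gives $\mathfrak q=\mathfrak m$.

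(4) Consider the primary decomposition of $\rho(\gamma)$ over $\mathbf Q$. By (2) and (3), each irreducible factor of its characteristic polynomial has a root $\alpha$ with $|\alpha|=1$. Then $\alpha^{-1}=\bar\alpha$ is a root of the same factor. The roots of that factor are therefore closed under inversion, and their product is $\pm1$. ∎

## 5. A line comes from a normal subgroup

**Proof of Theorem C.** Assume (1), so that Section 4 applies with $N=\mathbf R$. Then $L$ is one-dimensional, and $\rho(\gamma)$ acts on it by a sign. The corresponding eigenspace is rational, so by Proposition 4.5(3) it is all of $\mathfrak m$. Put
$$M'=M\cap\bigcap_{s\in S}s^{-1}Ms.$$
For $a\in M'$ and $s\in S$ we have $sas^{-1}=a^{\pm1}$. So every cyclic subgroup of $M'$ is normal in $\Gamma$.

Since $M'$ is cocompact in $\mathbf M$, it contains an infinite vertical set. Let $a$ range over this set, and let $h:\Gamma\to\mathbf R$ be the second coordinate of $\psi$. From $ax=xa^{\pm1}$ we see that $d(ax,x)=|a|$ and that $d(p(ax),p(x))$ is uniformly bounded. So the function
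$$f_a(x)=h(ax)-h(x)$$
satisfies $|f_a|\ge|a|/K-K$, for some $K$ independent of $a$. Across an edge of the Cayley graph, $f_a$ changes by an amount bounded independently of $a$. For large $|a|$ it therefore has constant sign. Fix such an $a$, inverting it if necessary, so that $1\le f_a\le C$ for some $C$. Put $A=\langle a\rangle$.

For large $R$, the slab $\Sigma=\{|h|\le R\}$ meets every coset of $A$ and is quasi-isometric to $X$. Suppose $x,x'\in\Sigma$ have images at distance at most $t$ in $\Gamma/A$. Then $x'=a^nxu$ with $|u|\le t$. Comparing values of $h$ bounds $|n|$ in terms of $t$, and hence bounds $d(x,x')$. So $\Sigma\to\Gamma/A$ is a coarse equivalence, and thus a quasi-isometry. Choosing a point of $\Sigma$ in each coset gives a Lipschitz section. This proves (2).

The converse is a standard argument; compare Gersten [6]. If $\sigma$ is a Lipschitz section, then $(q,n)\mapsto a^n\sigma(q)$ is a bi-Lipschitz bijection $(\Gamma/A)\times\mathbf Z\to\Gamma$. Its fibers are the cosets of $A$, and $\Gamma$ preserves them. ∎

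## 6. The subgroup $M$ is no larger than the fiber

Keep the notation of Section 4, with $N$ general. We first make $W$ act on a space quasi-isometric to $X$. The construction plays the role that topological completions play in [17].

Let $G=W\rtimes_\rho\Gamma$. For $m\in M$ put $\delta(m)=\bar m^{-1}m\in G$. Because $\rho(m)$ is conjugation by $m$, the element $\delta(m)$ commutes with $W$, and $\delta$ is a homomorphism. Also $\gamma\delta(m)\gamma^{-1}=\delta(\gamma m\gamma^{-1})$ whenever both sides are defined. So $\Delta=\delta(M)$ is commensurated in $G$.

Choose a compact symmetric neighborhood $U$ of $1$ in $W$ with $\bar MU=W$. Let $Z$ be the Cayley graph of $G$ for the generating set $S\cup U\cup\Delta$.

**Lemma 6.1.** *The graph $Z$ is quasi-isometric to $X$. A subset of $W$ is bounded in $Z$ if and only if it is relatively compact.*

*Proof.* Consider sets $TC\Delta$ with $T\subset\Gamma$ finite and $C\subset W$ compact. Since $W$ is normal and $\Delta$ is commensurated, a product of two such sets lies in a third. So the bounded subsets of $G$ are exactly the subsets of sets of this form.

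An element $tc\bar m^{-1}m$ lies in $W$ only if $m=t^{-1}$, which leaves finitely many choices of $m$. This proves the second assertion. The same element lies in $\Gamma$ exactly when $\bar m=c$. By Proposition 4.4, a subset of $\Gamma$ is therefore bounded in $Z$ exactly when it is vertical.

Finally, $G=\Gamma\bar MU\subset\Gamma\Delta U$, so $\Gamma$ is coarsely dense in $Z$. By Observation 4.1, the assignment $p(x)\mapsto x$ defines a coarse equivalence from $X$ to $Z$. ∎

From now on $X$, and hence $Z$, has enough Morse flats.

**Lemma 6.2.** *If $W\ne1$, there is a subgroup $V\cong\mathbf R^j$ of $W$, with $j\ge1$, a Euclidean norm $\|\cdot\|_z$ on $V$ for each vertex $z$ of $Z$, and a constant $b\geq1$ such that:*

1. *the unit balls of these norms all have the same volume;*
2. *$\|w\|_z\le e^{b\,d(z,z')}\|w\|_{z'}$;*
3. *$d(wz,z)\le b\log(2+\|w\|_z)$;*
4. *for each $R$ there is $R'$ such that $d(wz,z)\le R$ implies $\|w\|_z\le R'$.*

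*Proof.* Let $V_0$ be the last nontrivial term of the lower central series of $W$. It is a vector group, central in $W$, and $G$ acts on it through $\Gamma$. As a module it is $\mathfrak c/(\mathfrak c\cap\mathfrak l)$, where $\mathfrak c$ is a term of the lower central series of $\mathfrak m$. By Proposition 4.5(2) and (4), each $\rho(\gamma)$ has determinant $\pm1$ on $V_0$.

Let $V\subset V_0$ be the sum of the contracting subspaces of all the $\rho(\gamma)$. It is invariant. All eigenvalues on $V_0/V$ have modulus one, so the determinants on $V$ are $\pm1$.

Suppose $V=0$, and let $V'$ be an irreducible submodule of $V_0$. The traces of $\rho(\Gamma)$ on $V'$ are bounded. The algebra spanned by these operators is simple, so its trace form is nondegenerate. Hence $\rho(\Gamma)$ acts boundedly on $V'$. Each $w\in V'$ then has bounded displacement $d(wz,z)=d(z^{-1}wz,1)$. By Proposition 3.2 with trivial fiber, the bound is independent of $w$. This contradicts Lemma 6.1, so $V\ne0$.

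Fix a Euclidean norm on $V$ and put $\|w\|_z=\|z^{-1}wz\|$. Property (1) follows from the determinants. Property (2) holds because $U$ and $\Delta$ centralize $V$ and $S$ is finite. Property (4) follows from Lemma 6.1.

For (3), note that finitely many contracting subspaces span $V$. A vector $v$ in the contracting subspace of $\gamma$ is carried into the unit ball by conjugation by $\gamma^n$, with $n=O(\log(2+\|v\|))$. So its length in $Z$ is $O(\log(2+\|v\|))$. ∎

**Proposition 6.3.** *The group $W$ is trivial.*

*Proof.* Suppose not, and take $V$ from Lemma 6.2. Fix $F\in\mathcal F$ in $Z$. We may assume that $F$ is the image of $\mathbf Z^r$ and consists of vertices. Fix $x\in F$, and form the cone $Z_\omega$ with base point $x$ and scales $i=1,2,\dots$. Identify $F_\omega$ with $\mathbf R^r$ by a bi-Lipschitz map, and let $\pi$ and $u$ be as in (F2).

For $y=(y_i)\in Z_\omega$ define
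$$H(y)=\lim_\omega\frac1i\log\max_{w\ne0}\frac{\|w\|_x}{\|w\|_{y_i}}.$$
By (2), this function is $b$-Lipschitz, and $H(x)=0$.

Call a sequence $w=(w_i)$ in $V$ *admissible* if $\|w_i\|_x\le e^i$ for large $i$. By (3), admissible sequences act as commuting isometries of $Z_\omega$. By (1), a bound $\|\cdot\|_x\le e^t\|\cdot\|_z$ implies $\|\cdot\|_z\le e^{(j-1)t}\|\cdot\|_x$. So (3) gives
$$d(wy,y)\le2jb\quad\text{whenever $w$ is admissible and }H(y)\le2.\tag{6.1}$$

Put $\eta=1/(2b)$ and $O=F_\omega\cap B(x,\eta)$. Choose a cube $D\supset O$ in $F_\omega$ so large that, for every $y\in\partial D$, the convex hull in $\mathbf R^r$ of $\pi(\bar B(y,2jb))$ misses $O$.

*Step 1: choosing translations.* Let $E=D\cap\{H=1\}$. For each $y\in E$ there is a sequence $w$ with
$$\|w_i\|_x=e^{3i/4},\qquad\|w_i\|_{y_i}=e^{-i/4+o(i)}.$$
By (2) and (3), it fixes pointwise the open ball of radius $1/(4b)$ about $y$. It continues to do so if each $w_i$ is multiplied by a number in $[0,1]$.

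By compactness, finitely many of the concentric balls of radius $1/(8b)$ cover $E$. Let $w^1,\dots,w^n$ be the corresponding sequences; possibly $n=0$. Let $w^0$ be any further sequence with $\|w^0_i\|_x=e^{3i/4}$. For $I\subset\{0,\dots,n\}$ put $w^I=\sum_{a\in I}w^a$. These sums are admissible.

*Step 2: general position.* Let $R$ be the constant of Lemma 3.1 for isometric translates of $F$, with trivial fiber. We claim that for large $i$ we can multiply $w_i^0,\dots,w_i^n$ by numbers $s_0,\dots,s_n\in[0,1]$ so that
$$d(y,w_i^IF)>R\quad\text{for all }I\ne\emptyset\text{ and all }y\in F\text{ with }d(x,y)\le\eta i.\tag{6.2}$$

Choose the $s_a$ independently and uniformly. Fix $I$, $y$ and $y'\in F$, choose $a\in I$, and hold the other multipliers fixed. If two values $s,s'$ of $s_a$ both give $d(y,w_i^Iy')\le R$, then $(s-s')w_i^a$ moves $y$ by at most $2R$. By (4) and (2),
$$|s-s'|\,e^{3i/4}\le R'e^{b\eta i}=R'e^{i/2}$$
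with $R'$ independent of $i$. So the event $d(y,w_i^Iy')\le R$ has probability at most $R'e^{-i/4}$.

By (3), only points $y'$ within $O(i)$ of $x$ can occur. The number of triples $(I,y,y')$ is therefore polynomial in $i$, and the claim follows. Rescale the $w^a$ accordingly.

If $w^IF_\omega$ contained an open subset of $O$, Lemma 3.1 would contradict (6.2). So each of the closed sets $w^IF_\omega$ with $I\neq\emptyset$ is nowhere dense in $O$. Choose $x'\in O$ outside all of them.

*Step 3: counting degrees.* Triangulate $D$ with simplices of diameter less than $1/(8b)$. Let $\Omega$ be the sum of the coherently oriented $r$-simplices that meet $\{H\le1\}$. Then $H\le2$ on $\Omega$. Since $H(x')\le1/2$, we have $u_{x'}(\Omega)=\pm1$.

A face in $\partial\Omega$ that is not contained in $\partial D$ belongs to a simplex meeting $E$. It is therefore fixed pointwise by one of $w^1,\dots,w^n$. Consider the chain
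$$c=(1-w^1)(1-w^2)\cdots(1-w^n)\,\Omega,$$
where the $w^a$ now act as operators on chains. Since they commute, all these faces cancel in $\partial c$. So every point in the support of $\partial c$ has the form $w^Iy$, with $y\in\Omega\cap\partial D$ and $I\subset\{1,\dots,n\}$.

By (6.1), both $w^Iy$ and $w^0w^Iy$ lie within $2jb$ of $y$. By the choice of $D$, the straight-line homotopy from $\pi$ to $\pi w^0$ keeps $\partial c$ away from $x'$. Thus $\pi(c)$ and $\pi(w^0c)$ have the same degree at $x'$, and (F2) gives
$$u_{x'}(c)=u_{x'}(w^0c).$$

On the other hand, every translate $w^I\Omega$ with $I\ne\emptyset$ misses $x'$. So the left side equals $u_{x'}(\Omega)=\pm1$, and the right side equals $0$. This contradiction completes the proof. ∎

We can now state the general result.

**Theorem 6.4.** *Let $X$ be a geodesic space with enough Morse flats, and let $\Gamma$ be a finitely generated group quasi-isometric to $X\times N$. Then $\Gamma$ has a commensurated, finitely generated, torsion-free nilpotent subgroup $M$ quasi-isometric to $N$, with $\Gamma/M$ quasi-isometric to $X$. If $N=\mathbf R$, then $M$ can be chosen infinite cyclic and normal.*

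*Proof.* By Corollary 3.3, $\Gamma$ preserves fibers, so Section 4 applies. By Proposition 6.3, $L=\mathbf M$. Hence $M$ is quasi-isometric to $N$ by Proposition 4.5. The graph $Z$ is now the Cayley graph of $\Gamma$ for $S\cup M$, so Lemma 6.1 shows that $\Gamma/M$ is quasi-isometric to $X$. The last assertion follows from Theorem C. ∎

Theorem A follows from Theorem 6.4, Observation 1.3 and Section 2. Theorem B follows from Theorem 6.4 and Proposition 2.3, since a torsion-free nilpotent group quasi-isometric to $\mathbf R^k$ is isomorphic to $\mathbf Z^k$ [18].

## 7. The hypothesis on $X$ cannot be dropped

The following mapping torus is a standard source of partially hyperbolic examples.

**Example 7.1.** Let $A\in SL(4,\mathbf Z)$ be the companion matrix of
$$t^4-t^3-t^2-t+1.$$
This polynomial is irreducible, since it is irreducible modulo $2$. Its roots satisfy $t+t^{-1}=(1\pm\sqrt{13})/2$. So they are $\lambda^{\pm1}$ with $\lambda>1$, together with two numbers of modulus one. None is a root of unity.

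The group $\Gamma=\mathbf Z^4\rtimes_A\mathbf Z$ is a cocompact lattice in a Lie group $\mathbf R^4\rtimes\mathbf R$ isometric to $\mathrm{Sol}\times\mathbf R^2$. Let $B$ be an infinite commensurated subgroup of $\Gamma$. The rational span of $B\cap\mathbf Z^4$ is $A$-invariant, so it has dimension $0$ or $4$.

In the first case $B$ is cyclic and injects into the quotient $\mathbf Z$. Commensuration then forces each element of $\mathbf Z^4$ to commute with a nontrivial element of $B$. This is impossible, because no nontrivial power of $A$ has eigenvalue $1$. So $B$ contains a subgroup of finite index in $\mathbf Z^4$.

Thus $\Gamma$ has no commensurated subgroup quasi-isometric to $\mathbf R^2$ or to $\mathbf R$. The conclusion of Theorem A fails for $(X,N)=(\mathrm{Sol},\mathbf R^2)$ and for $(X,N)=(\mathrm{Sol}\times\mathbf R,\mathbf R)$. In the first case $\Gamma$ does preserve fibers, so Theorem C does not extend to planes.

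**Note 7.2.** We do not know whether every finitely generated group quasi-isometric to a product $X\times\mathbf R$, with $X$ arbitrary, has an infinite commensurated abelian subgroup. Nor do we know whether it must have an infinite cyclic normal subgroup when $X$ is not itself quasi-isometric to a product with $\mathbf R$. By Theorem C, a counterexample to either statement could not preserve fibers.
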